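\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\bfrak}{\mathfrak{b}}
\DeclareMathOperator{\Pic}{Pic}

\title{A Short Proof of the Invariance of the Lefschetz Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Verni's theorem that the Lefschetz defect is
constant in smooth families of Fano varieties. The original proof quotes
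an extension theorem of Siu, de Fernex--Hacon and Totaro. We replace it
by a finite descending induction on an anticanonical twist, each step of
which is one application of Kawamata--Viehweg vanishing. We also dispense
with stratified Morse theory, mixed Hodge theory and the Picard scheme.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{Lefschetz defect} \(\delta_X\) of a smooth complex Fano
variety \(X\) (Definition \ref{df_defect}) was introduced by Casagrande
in \cite{Cas12}. It records how far the curves in a prime divisor can be
from spanning \(N_1(X)_\Q\). A large defect strongly constrains the
geometry of \(X\): see \cite{Cas12} for \(\delta_X\geq 4\), \cite{CRS22}
for \(\delta_X=3\), and \cite{Cas26} for recent work on \(\delta_X=2\).

Fano varieties are classified by deformation families, so it matters
whether \(\delta_X\) is an invariant of the family. Verni proved that it
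is.

\begin{thm}[{\cite[Theorem 1.1]{Ver25}}]\label{thm_main}
If \(X_1\) and \(X_2\) are fibers of a smooth family of Fano varieties
over a connected base, then \(\delta_{X_1}=\delta_{X_2}\).
\end{thm}

The purpose of this note is to give a simpler proof. We keep the plan of
\cite{Ver25}: the defect of a prime divisor depends only on its class,
and a class which contains a prime divisor on one fiber does so on every
fiber. In \cite{Ver25} the first point is obtained by generalizing
\cite[Lemme 1.5]{Voi92}, using the Lefschetz theorem of
Goresky--MacPherson for singular spaces and Deligne's mixed Hodge theory.
The second point rests on the following statement, which is the deepest
ingredient and is quoted there from the literature.

\begin{prop}\label{prop_h0}
Let \(\Xcal\to\Delta\) be a smooth family of Fano varieties over a disc,
and let \(L\) be a line bundle on \(\Xcal\). Then \(h^0(\Xcal_t,L)\) does
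not depend on \(t\in\Delta\).
\end{prop}

This is a case of a theorem of Siu \cite{Siu02}, proved by \(L^2\)
methods. It was extended to singular fibers in \cite{dFH11} and
\cite{Tot12} by means of the minimal model program.

We use none of these results. Our main observation is that Proposition
\ref{prop_h0} has a direct proof of about a page. A section on a fiber
extends once it is multiplied by a section of \(-kK\) with \(k\) large.
Adjunction adds one copy of \(K\), and so \emph{lowers} \(k\). After
finitely many such steps the twist is small enough to be removed by
taking a root. The first point, in turn, needs only the Hodge index
theorem on a surface through a given curve. Finally, working over a disc
makes the Picard scheme and the relative divisors of \cite{Ver25}
unnecessary.

\subsection{Outline of the article}

In Section \ref{sec_defect} we express the defect of a prime divisor by
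intersection numbers. This is an instance of a classical criterion for
numerical triviality (see \cite[Theorem 9.6.3]{Kle05}), whose short proof
we include.

In Section \ref{sec_families} we prove Proposition \ref{prop_h0} and then
Theorem \ref{thm_main}. The adjunction step, Lemma \ref{lem_step}, is a
version of the basic step of Siu's method for plurigenera \cite{Siu98},
in the algebraic form of Kawamata \cite{Kaw99} (see also
\cite[Section 11.5]{Laz04}). What we add is the descending induction. The
dimension count in Section \ref{subsec_invariance} is that of
\cite[Corollary 3.4]{Ver25}, a corollary suggested by Voisin.

\section{Lefschetz defect}\label{sec_defect}

\subsection{Basic definitions}

We work over \(\C\) and write line bundles additively. In this section
\(X\) is a smooth projective variety of dimension \(n\). We denote by
\(N^1(X)_\Q\) and \(N_1(X)_\Q\) the dual \(\Q\)-vector spaces of divisors
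and of \(1\)-cycles modulo numerical equivalence.

\begin{df}\label{df_defect}
For a prime divisor \(D\subset X\), let \(\delta_X(D)\) be the
codimension in \(N_1(X)_\Q\) of the span of the curves contained in
\(D\). The \textbf{Lefschetz defect} \(\delta_X\) is the maximum of
\(\delta_X(D)\) over all prime divisors \(D\).
\end{df}

By duality, \(\delta_X(D)\) is the dimension of
\[
V(D):=\{\alpha\in N^1(X)_\Q \mid \alpha\cdot C=0
\text{ for every curve } C\subset D\}.
\]

\subsection{A numerical characterization of
\texorpdfstring{\(\delta_X(D)\)}{the defect}}

\begin{lem}\label{lem_numerical}
If \(n\geq 2\) and \(D\subset X\) is a prime divisor, then
\[
V(D)=\{\alpha\in N^1(X)_\Q \mid
\alpha\cdot D\cdot\beta_1\cdots\beta_{n-2}=0
\text{ for all }\beta_i\in N^1(X)_\Q\}.
\]
\end{lem}

\begin{proof}
For \(n=2\) there is nothing to prove, so let \(n\geq3\). The inclusion
\(\subset\) holds because \(D\cdot\beta_1\cdots\beta_{n-2}\) is
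represented by a \(1\)-cycle supported on \(D\). Conversely, let
\(\alpha\) belong to the right-hand side, let \(C\subset D\) be an
irreducible curve, and let \(H\) be very ample.

Suppose that \(Z\supset C\) is an irreducible subvariety of dimension at
least \(3\). For \(m\gg0\), the members of \(|mH|\) containing \(C\)
define an embedding of \(Z\setminus C\). By Bertini's theorem, a general
one meets \(Z\setminus C\) in an irreducible set. Its intersection with
\(Z\) is then irreducible too, since every component has dimension at
least \(2\) and so cannot lie in \(C\). Starting from \(Z=D\) and cutting
\(n-3\) times, we obtain an integral surface \(S\supset C\) whose class
is a positive multiple of \(D\cdot H^{n-3}\).

On a resolution \(f\colon\widetilde S\to S\) we therefore have
\[
(f^*H)^2>0,\qquad f^*\alpha\cdot f^*H=0,\qquad (f^*\alpha)^2=0.
\]
By the Hodge index theorem, \(f^*\alpha\) is numerically trivial. Some
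curve of \(\widetilde S\) maps onto \(C\), so \(\alpha\cdot C=0\).
\end{proof}

\section{Lefschetz defect in Fano families}\label{sec_families}

A \textbf{smooth family of Fano varieties} is a smooth proper morphism,
algebraic or holomorphic, all of whose fibers are Fano varieties. Any two
points of a connected base are joined by a finite chain of holomorphic
discs, because by resolution of singularities each irreducible component
of the base is the image of a connected manifold. It is thus enough to
prove Theorem \ref{thm_main} for a holomorphic family
\[
\pi\colon\Xcal\to\Delta
\]
over a disc, and we fix such a family. The only Fano curve is
\(\proj^1\), so we may assume that the fibers have dimension
\(n\geq 2\). Note that \(-K_\Xcal\) is \(\pi\)-ample. We use the same
letter for a line bundle on \(\Xcal\) and for its restrictions to the
fibers.

\subsection{Extending line bundles}

\begin{lem}\label{lem_pic}
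For every \(t\in\Delta\), restriction gives an isomorphism
\[
\Pic(\Xcal)\simeq\Pic(\Xcal_t)\simeq H^2(\Xcal_t,\Z).
\]
The resulting identifications of the spaces
\(N^1(\Xcal_t)_\Q=H^2(\Xcal_t,\Q)\) preserve intersection numbers.
\end{lem}

\begin{proof}
Kodaira vanishing gives \(H^i(\Xcal_t,\Ocal)=0\) for \(i>0\) and all
\(t\). Hence \(R^i\pi_*\Ocal_\Xcal=0\), and \(H^i(\Xcal,\Ocal)=0\)
because \(\Delta\) is Stein. By the exponential sequence,
\(\Pic=H^2(-,\Z)\) for both \(\Xcal\) and \(\Xcal_t\). It remains to
recall that \(\pi\) is differentiably trivial, by Ehresmann's theorem.
\end{proof}

\subsection{Extending sections}

We use the Kawamata--Viehweg vanishing theorem in its standard relative
form.

\begin{thm}[{\cite[Theorem 3.7]{Nak87}}]\label{thm_KV}
Let \(p\colon\Ycal\to\Delta\) be a surjective projective morphism from a
connected complex manifold. Let \(N\) be a line bundle on \(\Ycal\), and
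let \(E\) be a \(\Q\)-divisor with simple normal crossing support and
coefficients in \([0,1)\). If \(N-E\) is nef on every fiber and big on
the general fiber, then \(R^1p_*(K_\Ycal+N)=0\).
\end{thm}

In this situation, let \(Y\) be a smooth component of \(p^{-1}(0)\). The
adjunction sequence
\[
0\to K_\Ycal+N\to K_\Ycal+Y+N\to K_Y+N_{|Y}\to 0
\]
shows that, after shrinking \(\Delta\),
\begin{equation}\label{eq_residue}
\text{every section of } K_Y+N_{|Y}
\text{ is the residue of a section of } K_\Ycal+Y+N.
\end{equation}

Put \(X:=\Xcal_0\). We say that a section over \(X\) of a line bundle on
\(\Xcal\) \textit{extends} if it is the restriction of a section over a
neighbourhood of \(X\). Accordingly, we shrink \(\Delta\) around \(0\)
whenever convenient. Multiplication by the coordinate of \(\Delta\)
identifies \(K_\Xcal+X\) with \(K_\Xcal\), and turns the residue along
\(X\) into the restriction map \(K_\Xcal\to K_{\Xcal|X}\simeq K_X\).

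\begin{lem}\label{lem_step}
Let \(L,M\in\Pic(\Xcal)\), let \(0\neq s\in H^0(X,L)\), and let
\(d\geq1\) be an integer such that \(dM\) is very ample on \(X\). If all
sections in \(s^d\cdot H^0(X,dM)\) extend, then so do all sections in
\(s\cdot H^0(X,K_X+M)\).
\end{lem}

\begin{proof}
\textit{Step 1: resolving the base locus.} Let \(D\) be the divisor of
\(s\). Extend a basis of \(s^d\cdot H^0(X,dM)\) to sections of
\(d(L+M)\), and let \(\bfrak\subset\Ocal_\Xcal\) be their base ideal.
Since \(dM\) has no base points on \(X\), we have
\(\bfrak\cdot\Ocal_X=\Ocal_X(-dD)\).

Let \(\mu\colon\Ycal\to\Xcal\) be a projective log resolution of
\(\bfrak\) and \(X\). Thus \(\bfrak\cdot\Ocal_\Ycal=\Ocal_\Ycal(-F)\) for
an effective divisor \(F\), and \(F+Y\) has simple normal crossing
support, where \(Y\) is the strict transform of \(X\). As \(s\neq0\), the
divisor \(Y\) is not a component of \(F\). The line bundle
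\(W:=d\mu^*(L+M)-F\) is globally generated. Writing
\(\nu\colon Y\to X\) for the birational morphism induced by \(\mu\), we
have
\[
F_{|Y}=d\,\nu^*D \qquad\text{and}\qquad W_{|Y}\simeq d\,\nu^*M .
\]
Since \(W\) is nef on the fibers \(\Ycal_t\) of \(\pi\circ\mu\), and
\(Y\) is a component of \(\Ycal_0\),
\[
W^n\cdot\Ycal_t=W^n\cdot\Ycal_0\geq W^n\cdot Y=(dM)^n\cdot X>0 .
\]
So \(W\) is big on the general fiber. Theorem \ref{thm_KV} therefore
applies to
\[
N:=\mu^*(L+M)-\lfloor F/d\rfloor,\qquad E:=F/d-\lfloor F/d\rfloor,
\]
because \(N-E=W/d\).

\textit{Step 2: extending.} Let \(u\in H^0(X,K_X+M)\), and regard \(su\)
as a holomorphic \(n\)-form with values in \(L+M\). Its pullback to \(Y\)
vanishes along the divisor
\[
\nu^*D=\tfrac1d F_{|Y}\geq\lfloor F/d\rfloor_{|Y},
\]
so it is a section of \(K_Y+N_{|Y}\). By \eqref{eq_residue} it is the
residue of a section \(\omega\) of
\[
K_\Ycal+Y+N\subset K_\Ycal+Y+\mu^*(L+M).
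\]
The map \(\mu\) is an isomorphism over the complement of an analytic
subset of codimension at least \(2\) in \(\Xcal\). By Hartogs' theorem,
\(\omega\) descends to a section of \(K_\Xcal+X+L+M\). Its residue equals
\(su\) on a dense open subset of \(X\), hence on all of \(X\). Thus
\(su\) extends.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_h0}]
We show that every nonzero \(s\in H^0(X,L)\) extends. Put
\(A:=-K_\Xcal\), and fix \(r\geq1\) such that \(kA\) is very ample on
\(X\) for all \(k\geq r\). Consider the assertion
\begin{equation}\tag{\(P_k\)}
\text{all sections in } s^r\cdot H^0(X,kA) \text{ extend.}
\end{equation}
\begin{itemize}
\item \((P_k)\) holds for \(k\gg0\). Indeed, \(N=rL+(k+1)A\) is then
ample on the fibers near \(X\), so by \eqref{eq_residue} with
\(\Ycal=\Xcal\) and \(E=0\), every section of \(rL+kA\) on \(X\) extends.
\item \((P_k)\) implies \((P_{k-1})\) for \(k\geq r\). This is Lemma
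\ref{lem_step} for the section \(s^r\) of \(rL\), with \(M=kA\) and
\(d=1\).
\item \((P_r)\) implies that \(s\) extends. This is Lemma \ref{lem_step}
for the section \(s\) of \(L\), with \(M=A\) and \(d=r\), since
\(K_X+A\) is trivial.
\end{itemize}
Hence a basis of \(H^0(X,L)\) extends, and the extensions remain linearly
independent on nearby fibers. Together with upper semicontinuity, this
shows that \(h^0(\Xcal_t,L)\) is constant near \(0\). The same argument
applies at every point of \(\Delta\), which is connected.
\end{proof}

\subsection{Invariance of \texorpdfstring{\(\delta_X\)}{the defect}}
\label{subsec_invariance}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let \(X_1,X_2\) be two fibers of \(\pi\). Choose a prime divisor
\(D_1\subset X_1\) with \(\delta_{X_1}(D_1)=\delta_{X_1}\), and let
\(L\in\Pic(\Xcal)\) extend \(\Ocal_{X_1}(D_1)\). We first find a prime
divisor in the linear system \(|L|\) on \(X_2\), which is nonempty by
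Proposition \ref{prop_h0}.

On either fiber, the members of \(|L|\) which are not prime form the
union of the images of the addition maps
\[
|L'|\times|L''|\to|L|,
\]
where \(L=L'+L''\) with \(L',L''\) nontrivial and effective. By Lemma
\ref{lem_pic} and Proposition \ref{prop_h0}, there are countably many
such pairs, and they are the same on both fibers. Each addition map has
closed image and finite fibers. On \(X_1\) it misses \(D_1\), so
\[
\dim|L'|+\dim|L''|<\dim|L| .
\]
By Proposition \ref{prop_h0}, this inequality also holds on \(X_2\). A
complex projective space is not a countable union of proper closed
subvarieties, so \(|L|\) contains a prime divisor \(D_2\subset X_2\).

The identification \(N^1(X_1)_\Q=N^1(X_2)_\Q\) of Lemma \ref{lem_pic}
preserves intersection numbers and sends \([D_1]\) to \([D_2]\). By Lemma
\ref{lem_numerical} it sends \(V(D_1)\) onto \(V(D_2)\). Therefore
\[
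\delta_{X_1}=\delta_{X_1}(D_1)=\delta_{X_2}(D_2)\leq\delta_{X_2},
\]
and exchanging \(X_1\) and \(X_2\) gives equality.
\end{proof}

\end{document}
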